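\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\boldsymbol\varphi}
\newcommand{\hf}{\tfrac12}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\sgn}{\operatorname{sgn}}
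\newcommand{\F}[5]{\,{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\begin{document}
\title[Continuous Hahn transforms]{Continuous Hahn transforms for all unitary representations of $\su(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unitary integral transform with $_3F_2$-series as kernels is obtained for every pair of non-trivial irreducible unitary representations of $\su(1,1)$, the complementary series included. The underlying difference operator is shown to be essentially self-adjoint, and its spectral decomposition is determined for all values of the parameters. For a positive and a negative discrete series representation this completes, and in part of the parameter range corrects, a theorem of Groenevelt, Koelink and Rosengren. The kernels are identified as Clebsch-Gordan coefficients for hyperbolic bases, which gives a bilinear summation formula for Meixner-Pollaczek functions.
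\end{abstract}
\maketitle

\section{Introduction}
Clebsch-Gordan coefficients of $\su(1,1)$ are a source of orthogonality relations for hypergeometric functions. If a hyperbolic element is diagonalized in the tensor product of two positive discrete series representations, the coefficients are continuous Hahn polynomials, see Koelink and Van der Jeugt \cite{KJ}. Groenevelt, Koelink and Rosengren \cite{GKR} studied the product of a positive and a negative discrete series representation. They found non-polynomial $_3F_2$-series, which they named continuous Hahn functions, and they obtained a bilinear summation formula and an integral transform for these functions. The transform comes from a second order difference operator $\La$ with shifts in the imaginary direction.

Three questions are left open by \cite{GKR}. First, only one type of tensor product is treated. Second, $\La$ is only shown to be symmetric. Its eigenfunctions can be multiplied by $i$-periodic functions, the choice made is supported by heuristic arguments, and two different spectral measures are proposed for the same operator. Third, the Hilbert space on the spectral side is described only as the closed span of a family of functions.

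We answer these questions for an arbitrary pair of non-trivial irreducible unitary representations of the universal covering group, and for every eigenvalue $t$ of the hyperbolic element. The operator $\La$ then acts on functions with one, two or four components. We prove that it is essentially self-adjoint on the span of products of Meixner-Pollaczek polynomials or functions (Theorem \ref{thm:sa}), so that it has only one spectral decomposition. The main result, Theorem \ref{thm:main}, gives this decomposition explicitly, as a unitary transform onto a full $L^2$-space with diagonal weight. The continuous spectrum has multiplicity $0$, $2$ or $4$, and there can be infinitely many eigenvalues. In the case $\pi^+_{k_1}\otimes\pi^-_{k_2}$ with $k_2>k_1+\hf$ we find eigenfunctions that are missing from the transform of \cite{GKR}, see Remark \ref{rem:corr}. Finally, we show that the kernels are the Clebsch-Gordan coefficients (Theorem \ref{thm:CG}), and we extend the bilinear summation formula, on the continuous spectrum, to all pairs of representations (Theorem \ref{thm:sum}).

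There is a large literature on these tensor products, and we claim no novelty for their abstract decomposition. For $SL(2,\R)$ and $SO_0(1,2)$ see Puk\'anszky \cite{P1}, Repka \cite{Re} and Molchanov \cite{Mo}. For the universal covering group see Tomasini and \O rsted \cite{TO} and Neretin \cite{N1}, who work with elliptic bases. Mukunda and Radhakrishnan \cite{MuR} computed coefficients in a hyperbolic basis for the discrete and principal series of the group $SU(1,1)$ itself. What is new, to our knowledge, is the self-adjointness of $\La$, the Plancherel theorem for $\La$ in the whole parameter range, and the general summation formula.

Our method is to pass to a parabolic basis. There the Casimir element is a hypergeometric differential operator on one, two or three intervals, glued at the singular points. This picture is due to Basu and Wolf \cite{BW}, see also Groenevelt \cite{Gr}. We return to the hyperbolic basis by a Mellin transform. This is how Jacobi polynomials are related to continuous Hahn polynomials in \cite{Ko}, and how Neretin \cite{N2} treats other difference operators with imaginary shifts. In \cite{N2} self-adjointness is deduced from the spectral decomposition, whereas here it is proved first.

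The paper is arranged as follows. Section \ref{sec:fun} collects the special functions. In section \ref{sec:rep} we realize the representations and introduce $\La$, and in section \ref{sec:sa} we prove its essential self-adjointness. The spectral analysis is done in section \ref{sec:Hahn}. Section \ref{sec:CG} contains the Clebsch-Gordan coefficients and the summation formula.\\

\emph{Notations.} We write $\Ga(a\pm b)=\Ga(a+b)\Ga(a-b)$, and $\Ga(a\pm b\pm c)$ is a product of four factors. In a hypergeometric series $a\pm b$ stands for two parameters. The beta function is $\mathrm B$, and $\mathbf v^*$ is the conjugate transpose of $\mathbf v$. A sum over $\al=\pm\nu$ is to be read as a limit if $\nu=0$.

\section{Hypergeometric functions}\label{sec:fun}
This section lists the formulas that are used later. The classical ones can be found in \cite[Ch.~13, 15]{NIST}.\\

\textbf{Solutions of the hypergeometric equation.} For $0<z<1$ put
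\[
P(\al,\be,\ga;z)=z^{\frac12+\al}(1-z)^{\frac12+\be}\F21{\hf+\al+\be\pm\ga}{1+2\al}{z}.
\]
This is even in $\ga$, and by Euler's transformation also in $\be$. Gauss's connection formula reads
\begin{equation}\label{conn}
\begin{gathered}
P(\al,\be,\ga;z)=\sum_{\be'=\pm\be}D(\al,\be',\ga)P(\be',\al,\ga;1-z),\\
D(\al,\be,\ga)=\frac{\Ga(1+2\al)\Ga(-2\be)}{\Ga(\hf+\al-\be\pm\ga)}.
\end{gathered}
\end{equation}
It follows that $g=P(\al,\be,\ga;z)$ and $\tilde g=P(\be,\al,\ga;1-z)$ have Wronskian
\begin{equation}\label{wr}
g\tilde g'-g'\tilde g=-\frac{\Ga(1+2\al)\Ga(1+2\be)}{\Ga(\hf+\al+\be\pm\ga)}.
\end{equation}
We also need the elementary identity
\begin{equation}\label{trig}
\sum_{\al=\pm\nu}\frac{\cos\pi(\al+\eps)\cos\pi(\zeta-\al)}{\sin2\pi\al}=\sin\pi(\zeta-\eps).
\end{equation}

\textbf{Continuous Hahn functions.} For $x,x'\in\R$ we define
\begin{equation}\label{cH}
\begin{split}
\ph(\al,\be,\ga;x,x')&=\int_0^1P(\al,\be,\ga;z)z^{-ix-1}(1-z)^{-ix'-1}dz\\
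&=\mathrm B(\hf+\al-ix,\hf+\be-ix')\F32{\hf+\al+\be\pm\ga,\ \hf+\al-ix}{1+2\al,\ 1+\al+\be-ix-ix'}{1}.
\end{split}
\end{equation}
Here $\Re\al,\Re\be>-\hf$, and either $\Re\be<\hf$ or the $_2F_1$-series in $P$ terminates. The second expression follows by termwise integration. In the terminating case the $_3F_2$-series is a continuous Hahn polynomial.\\

\textbf{Whittaker functions.} The function $W_{m,\nu}(z)$ decreases exponentially as $z\to\infty$. It is a sum over $\al=\pm\nu$ of Frobenius series with leading terms
\begin{equation}\label{W0}
\frac{\Ga(-2\al)}{\Ga(\hf-\al-m)}\,z^{\frac12+\al}.
\end{equation}
With $W_m=W_{m,\nu}(z)$ one has
\begin{equation}\label{Wrec}
\begin{gathered}
zW_m=W_{m+1}+2mW_m+\big((m-\hf)^2-\nu^2\big)W_{m-1},\\
zW_m'=(\tfrac z2-m)W_m-W_{m+1}.
\end{gathered}
\end{equation}

\section{Hyperbolic bases for $\su(1,1)$}\label{sec:rep}
In this section we give a uniform model for all series of representations, and we derive the difference operator from it.

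\subsection{The representations}
Let $G$ be the simply connected group with Lie algebra $\su(1,1)$. By a \emph{representation} we mean a non-trivial irreducible unitary representation of $G$. These are classified in \cite{P2}. To each we attach parameters $\nu,\eps$, a set of weights $m$, and a set $Y\subset\R$.
\begin{itemize}
\item The discrete series $\pi^\pm_k$, $k>0$. Here $\nu=k-\hf$, $\eps=\pm k$, $m\in\pm(k+\Z_{\ge0})$ and $Y=\pm(0,\infty)$.
\item The continuous series $\pi^{\nu,\eps}$. Here $\eps\in\R$, $m\in\eps+\Z$ and $Y=\R\setminus\{0\}$. Either $\nu\in i[0,\infty)$ (principal series) or $0<\nu<\hf$ (complementary series), and it is required that
\[
N^2=\cos\pi(\eps+\nu)\cos\pi(\eps-\nu)>0 .
\]
We take $N>0$. The equivalence class depends on $\eps$ only modulo $1$. For the complementary series we put $k=\hf-\nu$ and choose $|\eps|<k$.
\end{itemize}
The functions
\[
e_m(y)=\frac{\sigma\,W_{sm,\nu}(2|y|)}{\sqrt{\Ga(\hf+sm\pm\nu)}},\qquad s=\sgn y,\qquad
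\sigma=\begin{cases}1,&y>0,\\(-1)^{m-\eps},&y<0,\end{cases}
\]
form an orthonormal basis of $\cH=L^2(Y,dy/|y|)$. For the discrete series this is the orthogonality of the Laguerre polynomials, and for the continuous series see \cite[\S2]{Gr}. Put $\om=\frac14-\nu^2$ and
\begin{gather*}
E=y,\qquad\theta=y\partial_y,\qquad F=-y\partial_y^2-\om/y,\\
H=E+F,\qquad B=\hf(E-F)-\theta,\qquad C=\hf(F-E)-\theta.
\end{gather*}
Whittaker's equation and \eqref{Wrec} give
\[
He_m=2me_m,\quad Be_m=a_me_{m+1},\quad Ce_m=-a_{m-1}e_{m-1},\quad a_m=\sqrt{(m+\hf)^2-\nu^2},
\]
which is the standard form of the representation. The Casimir element $\Om=-\theta(\theta-1)-EF$ acts as $\om$. The operators $E$ and $\theta$ generate a subgroup $G_0$, which acts by the multiplications $e^{i\be y}$ and by dilations. Under $G_0$ the two half-lines carry irreducible and inequivalent representations.

The behaviour at $y=0$ is described by a dilation invariant space $\cB$ of solutions of $Fb=0$. For $\pi^\pm_k$ it is spanned by $|y|^k$. For $\pi^{\nu,\eps}$ it is spanned by $b_\nu$ and $b_{-\nu}$, where
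\[
b_\al(y)=\begin{cases}\kappa(\al)\,y^{\frac12+\al},&y>0,\\|y|^{\frac12+\al},&y<0,\end{cases}
\qquad\kappa(\al)=\frac{\cos\pi(\al+\eps)}N .
\]
If $\nu=0$ we take $b_0$ and $\partial_\al b_\al|_{\al=0}$. The space $\cB$ is closed under complex conjugation. Since $\kappa(\nu)\kappa(-\nu)=1$,
\begin{equation}\label{lag}
\sgn(y)(b\tilde b'-b'\tilde b)\ \text{ is constant on $Y$ for }b,\tilde b\in\cB.
\end{equation}
The constant is zero for the discrete series. Let $\cS$ be the space of finite sums $\sum b_i\eta_i$ with $b_i\in\cB$ and $\eta_i$ Schwartz functions on $\R$. Let $\cH^\infty=\bigcap_n\operatorname{Dom}(H^n)$ be the Fr\'echet space of smooth vectors.

\begin{lem}\label{lem:S}
\textup{(i)} The space $\cS$ contains all $e_m$, it is invariant under $E,F,\theta$ and $e^{i\be y}$, and $\cS\subset\cH^\infty$.

\textup{(ii)} $\cH^\infty$ is continuously embedded in $L^1(Y,dy/|y|)$.
\end{lem}
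\begin{proof}
(i) For the discrete series $e_m\in\cS$ is clear. For the continuous series $e_m$ satisfies the same analytic differential equation on both half-lines. By \eqref{W0} and the reflection formula, its coefficients of $|y|^{\frac12+\al}$ for $y>0$ and for $y<0$ have ratio $\kappa(\al)$. So $e_m\in\cS$. Invariance follows from $F(b\eta)=-2(\theta b)\eta'-yb\eta''$. By \eqref{lag}, $H$ is symmetric on $\cS$. Hence the coefficients $\langle f,e_m\rangle$ of $f\in\cS$ decrease rapidly.

(ii) Let $f\in\cH^\infty$. Integrability at infinity follows from $Ef\in\cH$. Near $0$ we have $((\theta-\hf)^2-\nu^2)f=-yFf$ with $Ff\in\cH$. By variation of constants, $f$ is a solution of the homogeneous equation plus $O(|y|^\delta)$ for some $\delta>0$. That solution is square integrable at $0$, so it is also $O(|y|^\delta)$ for some $\delta>0$. Continuity follows from the closed graph theorem.
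\end{proof}

\subsection{Meixner-Pollaczek functions}
The hyperbolic element $-i\theta$ is diagonalized by the unitary Mellin transform
\[
\hat f_s(x)=\frac1{\sqrt{2\pi}}\int_0^\infty f(sy)y^{-ix}\frac{dy}y,
\]
where $s$ runs over the signs occurring in $Y$. For $f\in\cS$ the function $\hat f_s$ extends meromorphically to $\C$, and
\begin{equation}\label{mel}
\begin{gathered}
\widehat{Ef}_s(x)=s\hat f_s(x+i),\qquad\widehat{\theta f}_s(x)=ix\hat f_s(x),\\
\widehat{Ff}_s(x)=-s\big((\hf+ix)^2-\nu^2\big)\hat f_s(x-i).
\end{gathered}
\end{equation}
For $0<\phi<\pi$ let $e^\phi_m=e^{-iy\cot\phi}e_m$. These functions are the images of the $e_m$ under a group element, so their span is dense in $\cH^\infty$. Applying $-i\theta$, we find that $p_m=(-e^{-i\phi})^{m-\eps}\hat e^{\,\phi}_m(x)$ satisfies
\begin{equation}\label{MP}
2x\sin\phi\;p_m=a_mp_{m+1}-2m\cos\phi\;p_m+a_{m-1}p_{m-1}.
\end{equation}
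So for the discrete series the $p_m$ are Meixner-Pollaczek polynomials times a fixed factor. For the continuous series $p_m$ is a pair of Meixner-Pollaczek functions, cf.\ \cite[\S2]{GKR}.

\subsection{The difference operator $\La$}
From now on $\pi_1,\pi_2$ are two representations, and their data carry the indices $1,2$. We put $\eps=\eps_1+\eps_2$. Let $Q$ be the set of quadrants $q=(q_1,q_2)\in\{\pm\}^2$ contained in $Y_1\times Y_2$. We fix $t\in\R$ and write
\[
x_1=x+t,\qquad x_2=-x.
\]
Define $R_t:\cH_1^\infty\otimes\cH_2^\infty\to L^2(\R;\C^Q)$, on the algebraic tensor product, by
\[
R_t(f_1\otimes f_2)(x)=\hat f_1(x_1)\otimes\hat f_2(x_2).
\]
Clearly
\begin{equation}\label{Rbd}
\|R_t(f_1\otimes f_2)\|\le\|f_1\|_{L^1}\|f_2\|_{L^2}.
\end{equation}
In the tensor product the Casimir element is
\begin{equation}\label{Cas}
\begin{split}
\Om&=\om_1+\om_2-2\theta\otimes\theta-E\otimes F-F\otimes E\\
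&=\om_1+\om_2-\hf H\otimes H-B\otimes C-C\otimes B.
\end{split}
\end{equation}
By \eqref{mel} we have $R_t\Om=\La R_t$ on $\cS_1\otimes\cS_2$, where
\begin{multline*}
(\La\mathbf f)_q(x)=q_1q_2\big((\hf-ix)^2-\nu_2^2\big)f_q(x+i)+\big(\om_1+\om_2-2x(x+t)\big)f_q(x)\\
+q_1q_2\big((\hf+ix+it)^2-\nu_1^2\big)f_q(x-i).
\end{multline*}
As domain for $\La$ we take the span $\D_\phi$ of the functions $R_t(e^\phi_{m_1}\otimes e^\phi_{m_2})$.

\begin{rem}\label{rem:GKR}
Let $\pi_1=\pi^+_{k_1}$ and $\pi_2=\pi^-_{k_2}$. Then $\D_\phi=v\cdot\C[x]$, where
\[
v(x)=(2\pi)^{-\frac12}e^{(2x+t)(\phi-\frac\pi2)}\Ga(k_1-ix-it)\Ga(k_2+ix).
\]
The weight of \cite[\S5.1]{GKR} is $w=|v|^2$. In $v^{-1}\La v$ the shifts by $\pm i$ have coefficients $-e^{\pm2i\phi}(k_2\mp ix)(k_1\mp i(x+t))$. So $v^{-1}\La v$ is the operator of \cite{GKR}, defined on the polynomials in $L^2(\R,w\,dx)$.
\end{rem}

\section{Self-adjointness of $\La$}\label{sec:sa}
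In this section we identify the closure of $\La$ with a self-adjoint differential operator.

\subsection{A differential operator}
On $Y_1\times Y_2$ we use the coordinates $y=y_1+y_2$ and $u=y_1/y$. Then
\[
\frac{dy_1dy_2}{|y_1y_2|}=\frac{dy}{|y|}\,d\mu(u),\qquad d\mu(u)=\frac{du}{|u(1-u)|},
\]
and \eqref{Cas} becomes
\[
\ell=u(1-u)\partial_u^2+\frac{\om_1}u+\frac{\om_2}{1-u}.
\]
For $s=\pm$ and $q\in Q$ let $I_{s,q}$ be the set of $u$ for which $(su,s(1-u))$ lies in the quadrant $q$. It is empty or one of the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$. Put $I_s=\bigcup_qI_{s,q}$. For $g=(g_+,g_-)\in L^2(I_+,\mu)\oplus L^2(I_-,\mu)$ define
\[
(M_tg)_q(x)=\frac1{\sqrt{2\pi}}\sum_s\int_{I_{s,q}}g_s(u)|u|^{-ix_1}|1-u|^{-ix_2}d\mu(u).
\]
For each $q$, the variable $\xi=\log|u/(1-u)|$ maps the disjoint union of $I_{+,q}$ and $I_{-,q}$ bijectively onto $\R$, up to a point, and $d\mu=|d\xi|$. The kernel equals $|u|^{-it}e^{-ix\xi}$. Hence $M_t$ is unitary onto $L^2(\R;\C^Q)$. By Fubini's theorem $R_t=M_tR_t'$, where
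\[
(R'_tf)_s(u)=\frac1{\sqrt{2\pi}}\int_0^\infty f(s\tau u,s\tau(1-u))\,\tau^{-it}\frac{d\tau}\tau .
\]

The boundary terms in Green's formula for $\ell$ are given by
\[
[g,\tilde g]=\sgn\big(u(1-u)\big)(g\tilde g'-g'\tilde g).
\]
Solutions of $\ell g=(\frac14-\nu^2)g$ have exponents $\hf\pm\nu_1$ at $0$ and $\hf\pm\nu_2$ at $1$, and they behave like $|u|^{\frac12\pm\nu}$ at infinity. So infinite end points are of limit point type. The point $0$ is of limit circle type, unless $\pi_1=\pi_{k_1}^\pm$ with $k_1\ge1$, and similarly for $1$.

Let $L_s$ be the restriction of the maximal operator of $\ell$ in $L^2(I_s,\mu)$ to the functions $g$ with
\begin{equation}\label{bc}
[g,b(s\,\cdot)](0+)=[g,b(s\,\cdot)](0-),\qquad b\in\cB_1,
\end{equation}
and with the same condition at $1$ for the functions $b(s(1-u))$, $b\in\cB_2$. A side that is not in $I_s$ contributes zero. By \eqref{lag} and a count of dimensions, these conditions define a maximal isotropic subspace for the boundary form. So $L=L_+\oplus L_-$ is self-adjoint, by the Glazman-Krein-Naimark theorem, see \cite{EZ}.

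We call a function on $I_s$ \emph{admissible} if near $0$ it is a finite sum $\sum b_i(su)\eta_i(u)$, with $b_i\in\cB_1$ and $\eta_i$ smooth at $0$, and if it has the corresponding form near $1$. Only the values $\eta_i(0)$ contribute to the limits of the bracket. So admissible functions satisfy the boundary conditions. Conversely, the Frobenius expansions show that a solution of $\ell g=\la g$ that is square integrable near $0$ and $1$ and satisfies the boundary conditions is admissible. For two admissible solutions with the same $\la$, the bracket is constant on all of $I_s$.

\subsection{The closure of $\La$}
\begin{thm}\label{thm:sa}
For all $\pi_1,\pi_2$, all $t\in\R$ and $0<\phi<\pi$, the operator $(\La,\D_\phi)$ is densely defined and essentially self-adjoint. Its closure is $M_tLM_t^{-1}$, and so does not depend on $\phi$.
\end{thm}
\begin{proof}
Let $f=f_1\otimes f_2\in\cS_1\otimes\cS_2$. Differentiating under the integral gives $\ell R'_tf=R'_t\Om f$, so $R_t'f$ is in the maximal domain. Write $f_1=\sum b_i\eta_i$, with $b_i$ a basis of $\cB_1$. Then $b_i(\tau y)=\sum_jT_{ij}(\tau)b_j(y)$, where $T_{ij}(\tau)$ is $O(\tau^\delta)$ at $0$ and grows at most polynomially. This gives
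\[
(R'_tf)_s(u)=\frac1{\sqrt{2\pi}}\sum_{i,j}b_j(su)\int_0^\infty T_{ij}(\tau)\eta_i(s\tau u)f_2(s\tau(1-u))\,\tau^{-it}\frac{d\tau}\tau .
\]
The integrals are smooth at $u=0$, because all $\theta^nf_2$ are bounded and rapidly decreasing. The same holds at $u=1$. So $R'_tf$ is admissible, and $\La\subset M_tLM_t^{-1}$.

It remains to show that $(L-\la)M_t^{-1}\D_\phi$ is dense for $\la=\pm i$. Let $g$ be orthogonal to this space. By \eqref{Rbd}, \eqref{Cas} and Lemma \ref{lem:S}, the expression $R'_t(\Om-\la)(f_1\otimes f_2)$ is continuous in $(f_1,f_2)\in\cH_1^\infty\times\cH_2^\infty$. Since the $e^\phi_m$ span a dense subspace of the smooth vectors,
\begin{equation}\label{orth}
\langle R'_t(\Om-\la)f,g\rangle=0
\end{equation}
for all $f\in\cS_1\otimes\cS_2$.

The left hand side of \eqref{orth} is the integral of $(\Om-\la)f$ against a constant times $|y|^{-it}\overline{g_{\sgn y}(u)}$, which is locally square integrable on $Y_1\times Y_2$. Products of test functions span a dense subspace of $C_c^\infty(Y_1\times Y_2)$, so \eqref{orth} holds on that space. Taking for $f$ a function of $y$ times a function of $u$, we find $\ell g_s=\bar\la g_s$ on $I_s$.

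Suppose that $0$ is in the closure of $I_s$, and let $b\in\cB_1$. Take for $f_1$ the product of $b$ with a compactly supported smooth function that equals $1$ near $0$, and take $f_2\in C_c^\infty(s(0,\infty))$. Then both components of $R'_tf$ vanish near $u=1$, and the component $-s$ vanishes near $u=0$. The component $s$ is admissible, with leading term a constant times $\tilde b(su)$, where
\[
\tilde b(y)=\int_0^\infty b(\tau y)f_2(s\tau)\,\tau^{-it}\frac{d\tau}\tau .
\]
There are no boundary terms at infinity. So \eqref{orth} and Green's formula show that $g_s$ satisfies \eqref{bc} for the complex conjugate of $\tilde b$. If $f_2$ is close to a delta function at $s$, the map $b\mapsto\tilde b$ is close to the identity on the finite dimensional space $\cB_1$, and hence onto. Thus $g_s$ satisfies \eqref{bc}, and in the same way the condition at $1$. Now $Lg=\bar\la g$, so $g=0$. We conclude that $M_t^{-1}\D_\phi$ is a core for $L$. In particular it is dense.
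\end{proof}

\section{The continuous Hahn integral transform}\label{sec:Hahn}
In this section we diagonalize $L$ by means of its resolvent, and then apply $M_t$. Two symmetries reduce the number of cases. The operator $L_-$ is the operator $L_+$ for the dual representations, which are obtained by $\pi^\pm_k\mapsto\pi^\mp_k$, $\eps_j\mapsto-\eps_j$ and $q\mapsto-q$. Interchanging the indices $1$ and $2$ corresponds to $u\mapsto1-u$. So it suffices to consider $L_+$ in the following cases, where $I=I_+$:
\begin{itemize}
\item[(a)] $\pi_1=\pi^+_{k_1}$ and $\pi_2=\pi^+_{k_2}$, with $I=(0,1)$;
\item[(b)] $\pi_2=\pi^-_{k_2}$ and $\pi_1$ is not in the negative discrete series, with $I=(1,\infty)$;
\item[(c)] $\pi_1=\pi^+_{k_1}$ and $\pi_2$ is in the continuous series, with $I=(0,1)\cup(1,\infty)$;
\item[(d)] $\pi_1$ and $\pi_2$ are in the continuous series, with $I=\R\setminus\{0,1\}$.
\end{itemize}
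For two negative discrete series representations $I_+$ is empty.

\subsection{Eigenfunctions}
Write $\la=\frac14-\nu^2$. For $\al=\pm\nu_1$, the equation $\ell g=\la g$ has the solutions
\begin{align*}
\Phi_\al(u)&=\begin{cases}P(\al,\nu_2,\nu;u),&0<u<1,\\(1-u)P\big(\al,\nu,\nu_2;\frac u{u-1}\big),&u<0,\end{cases}\\
J^-_\nu(u)&=(1-u)P\big(\nu,\nu_1,\nu_2;\tfrac1{1-u}\big),\qquad u<0.
\end{align*}
By Pfaff's transformation $|u|^{-\frac12-\al}\Phi_\al(u)$ is analytic at $0$, with value $1$. Replacing $u$ by $1-u$ and interchanging the indices gives solutions $\Psi_\be$, $\be=\pm\nu_2$, on $u>0$, and $J^+_\nu$ on $u>1$. We have $J^\pm_\nu(u)=|u|^{\frac12-\nu}(1+O(1/u))$ as $u\to\pm\infty$, and $[J^+_{-\nu},J^+_\nu]=2\nu$.

Let $\psi_\nu$ be the admissible solution whose restriction to the leftmost interval of $I$ is $\Phi_{\nu_1}$ in cases (a) and (c), $\Psi_{\nu_2}$ in case (b), and $J^-_\nu$ in case (d). In case (a) admissibility is only required at $0$. In cases (b)--(d), let $\tilde\psi_\nu$ be the solution that equals $J^+_\nu$ on $(1,\infty)$ and is admissible at the singular points in the interior of $\bar I$. The continuation through such a point exists and is unique, because $\kappa_j(\pm\nu_j)\neq0$. By \eqref{conn} we have on $(0,1)$
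\begin{equation}\label{inner}
\psi_\nu=\sum_{\al=\pm\nu_1}\kappa_1(\al)D(\nu,\al,\nu_2)\Phi_\al,\qquad
\tilde\psi_\nu=\sum_{\be=\pm\nu_2}\kappa_2(\be)D(\nu,\be,\nu_1)\Psi_\be,
\end{equation}
the first formula in case (d), and the second in cases (c) and (d).

\begin{prop}\label{prop:c}
In cases \textup{(b)--(d)} we have $[\psi_\nu,\tilde\psi_\nu]=2\nu c(\nu)$, and for $2\nu\notin\Z$
\[
\psi_\nu=c(\nu)J^+_{-\nu}+r(\nu)J^+_\nu\qquad\text{on }(1,\infty).
\]
Here
\[
c(\nu)=\begin{cases}
\dfrac{\Ga(2\nu)\Ga(2k_2)}{\Ga(k_2+\nu\pm\nu_1)}&\text{in case \textup{(b)}},\\[3mm]
\dfrac{\Ga(2\nu)\Ga(2k_1)\cos\pi(\nu-\eps)}{N_2\,\Ga(k_1+\nu\pm\nu_2)}&\text{in case \textup{(c)}},\\[3mm]
\dfrac{\pi\,\Ga(2\nu)\Ga(1+2\nu)\cos\pi(\nu-\eps)}{N_1N_2\,\Ga(\hf+\nu\pm\nu_1\pm\nu_2)}&\text{in case \textup{(d)}}.
\end{cases}
\]
In cases \textup{(b)} and \textup{(c)} we have $r(\nu)=c(-\nu)$, and in case \textup{(d)}
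\[
r(\nu)=-\frac{\cos2\pi\nu_1\cos\pi(\nu-\eps)+\cos2\pi\nu_2\cos\pi(\nu+\eps)+\sin2\pi\nu\sin\pi(\nu-\eps_1+\eps_2)}{2N_1N_2\sin2\pi\nu}.
\]
\end{prop}
\begin{proof}
Case (b) is \eqref{conn}. In the other cases $2\nu c(\nu)=[\psi_\nu,\tilde\psi_\nu]$ and $-2\nu r(\nu)=[\psi_\nu,\tilde\psi_{-\nu}]$, and we evaluate the brackets on $(0,1)$. By continuity we may assume that $\nu_j\ne0$ for a continuous series representation $\pi_j$. From \eqref{inner}, \eqref{wr} and the reflection formula we get
\begin{equation}\label{half}
\begin{split}
[\Phi_\al,\tilde\psi_\nu]&=\frac{\Ga(1+2\nu)\Ga(1+2\al)}{\Ga(\hf+\nu+\al\pm\nu_2)}\sum_{\be=\pm\nu_2}\kappa_2(\be)\frac{\cos\pi(\nu-\al-\be)}{\sin2\pi\be}\\
&=\frac{\Ga(1+2\nu)\Ga(1+2\al)}{\Ga(\hf+\nu+\al\pm\nu_2)}\,\frac{\sin\pi(\nu-\al-\eps_2)}{N_2},
\end{split}
\end{equation}
where the second step is \eqref{trig}. Taking $\al=\nu_1=\eps_1-\hf$ gives $c(\nu)$ in case (c), and $r(\nu)=c(-\nu)$ because $\psi_\nu$ is even in $\nu$.

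In case (d) we combine \eqref{inner} and \eqref{half}:
\[
[\psi_\nu,\tilde\psi_\nu]=-\frac{\pi\,\Ga(1+2\nu)^2}{N_1N_2\,\Ga(\hf+\nu\pm\nu_1\pm\nu_2)}\sum_{\al=\pm\nu_1}\frac{\cos\pi(\al+\eps_1)\sin\pi(\nu-\eps_2-\al)}{\sin2\pi\al}.
\]
By \eqref{trig} with $\zeta=\nu-\eps_2-\hf$, the sum equals $-\cos\pi(\nu-\eps)$. In $[\psi_\nu,\tilde\psi_{-\nu}]$ all gamma functions combine by the reflection formula. The result is $\nu/(N_1N_2\sin2\pi\nu)$ times
\[
\sum_{\al=\pm\nu_1}\frac{\cos\pi(\al+\eps_1)\sin\pi(\nu+\al+\eps_2)\big(\cos2\pi(\nu-\al)+\cos2\pi\nu_2\big)}{\sin2\pi\al}.
\]
With $X=\sin2\pi\al$, the numerator is one half of the product of
\[
\sin\pi(\nu+\eps)\cos2\pi\nu_1+\sin\pi(\nu-\eps_1+\eps_2)+X\cos\pi(\nu+\eps)
\]
and $\cos2\pi\nu\cos2\pi\nu_1+\cos2\pi\nu_2+X\sin2\pi\nu$. The sum is the coefficient of $X$ in this product, and that is the numerator in the formula for $r(\nu)$.
\end{proof}

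In cases (b)--(d), for $\Re\nu>0$ and $c(\nu)\ne0$, the resolvent $(L_+-\la)^{-1}$ has the kernel
\begin{equation}\label{Green}
G_\nu(u,u')=\frac{\psi_\nu(\min(u,u'))\,\tilde\psi_\nu(\max(u,u'))}{2\nu c(\nu)}
\end{equation}
with respect to $\mu$. Indeed, applied to a function in $C_c(I)$ it gives a solution of the inhomogeneous equation that is admissible and square integrable.

\subsection{Continuous spectrum}
Let $Q'$ be the set of $q\in Q$ with $q_1\ne q_2$, and let $d\in\{0,1,2\}$ be its cardinality. The intervals $I_{s,q}$, $q\in Q'$, are the unbounded intervals of $I_s$. On each of them, a solution with $\nu=i\rho$, $\rho>0$, is asymptotic to a combination of $|u|^{\frac12+i\rho}$ and $|u|^{\frac12-i\rho}$.

By Proposition \ref{prop:c} we have $c(\pm i\rho)\ne0$. So an admissible solution is uniquely determined by its $d$ coefficients of $|u|^{\frac12+i\rho}$, and these can be prescribed. For $q\in Q'$ let $\chi^{s,q}_\rho$ be the admissible solution on $I_s$ for which this coefficient is $\delta_{qq'}$ on $I_{s,q'}$. Explicitly,
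\begin{equation}\label{chi}
\chi_\rho^{+,(+,-)}=\psi_{i\rho}/c(i\rho),
\end{equation}
and the others follow by symmetry. In case (d), $\chi_\rho^{+,(-,+)}=\tilde\psi_{i\rho}/c(i\rho)$.

\begin{prop}\label{prop:cont}
Suppose $d\ge1$. The map $g\mapsto\big(\int g\,\overline{\chi^{s,q}_\rho}\,d\mu\big)_{q\in Q'}$, $g\in C_c(I_s)$, extends to a partial isometry. It maps the spectral subspace of $L_s$ for $[\frac14,\infty)$ unitarily onto $L^2((0,\infty),\frac{d\rho}{2\pi};\C^{Q'})$, vanishes on its complement, and turns $L_s$ into multiplication by $\rho^2+\frac14$.
\end{prop}
\begin{proof}
Let $s=+$ and $\nu=i\rho$. The kernels $G_{\mp\nu}$ are the boundary values of \eqref{Green} at $\rho^2+\frac14\pm i0$, and the convergence is locally uniform in $(\rho,u,u')$. For fixed $u'$, the difference $G_{-\nu}-G_\nu$ is an admissible solution in $u$. As $u\to\infty$ in $I_{+,q}$, the term $G_\nu$ is a multiple of $J^\pm_\nu(u)$, whereas $G_{-\nu}=-J^\pm_{-\nu}(u)\overline{\chi^{+,q}_\rho(u')}/2\nu$. Comparing the coefficients of $|u|^{\frac12+\nu}$ gives
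\[
G_{-\nu}(u,u')-G_\nu(u,u')=-\frac1{2i\rho}\sum_{q\in Q'}\chi^{+,q}_\rho(u)\overline{\chi^{+,q}_\rho(u')}.
\]
By Stone's formula, the spectral measure on $(\frac14,\infty)$ therefore has the kernel $\frac1{2\pi}\sum_q\chi^{+,q}_\rho(u)\overline{\chi^{+,q}_\rho(u')}\,d\rho$. The point $\frac14$ is not an eigenvalue, since no non-zero solution for $\nu=0$ is square integrable at infinity, and an admissible solution that vanishes on one interval vanishes on $I$. This proves everything except surjectivity.

The range is closed and invariant under multiplication by bounded functions of $\rho$. So if $(h_q)$ is orthogonal to it, testing against a countable dense set in $C_c(I)$ gives $\sum_qh_q(\rho)\chi_\rho^{+,q}=0$ for almost all $\rho$. The $\chi^{+,q}_\rho$ are linearly independent, so $h_q=0$.
\end{proof}

\subsection{Discrete spectrum}
We label an eigenvalue $k(1-k)$ by $k$. Let $\cK_+^0$ consist of the following numbers, where $n\in\Z_{\ge0}$:
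\begin{itemize}
\item in case (a), all $k=k_1+k_2+n$;
\item in case (b), all $k=k_1-k_2-n>\hf$ if $\pi_1=\pi^+_{k_1}$, and none otherwise;
\item in cases (c) and (d), all $k\in\eps+\Z$ with $k>\hf$.
\end{itemize}
We call the pair $\pi_1,\pi_2$ \emph{exceptional} if $d\geq1$, neither representation is in the principal series, and $k_1+k_2<\hf$. Then $|\eps|<k_1+k_2$. In that case let $\cK_+=\cK_+^0\cup\{k_1+k_2\}$, and otherwise let $\cK_+=\cK_+^0$. The sets $\cK_-^0$ and $\cK_-$ are defined by duality.

\begin{prop}\label{prop:disc}
The remaining spectrum of $L_+$ consists of the simple eigenvalues $k(1-k)$, $k\in\cK_+$. For $k\in\cK^0_+$ the eigenfunction is $\psi_{k-1/2}$, and its squared norm is
\[
h_k=\begin{cases}
\dfrac{\Ga(2k_1)^2\,\Ga(k-\nu_1\pm\nu_2)}{(2k-1)\,\Ga(k+\nu_1\pm\nu_2)}&\text{in cases \textup{(a), (c)}},\\[3mm]
\dfrac{n!\,(2k)_n\,\Ga(2k-1)\Ga(2k_2)}{(2k_2)_n\,\Ga(2k_1-n-1)}&\text{in case \textup{(b)}},\\[3mm]
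\dfrac{\pi^2\,\Ga(2k-1)\Ga(2k)}{N_1^2\,\Ga(k\pm\nu_1\pm\nu_2)}&\text{in case \textup{(d)}},
\end{cases}
\]
read as a limit if $k=\hf$ in case \textup{(a)}. On $(1,\infty)$ we have $\psi_{k-1/2}=r_kJ^+_{k-1/2}$, where in cases \textup{(b), (c), (d)} respectively
\[
r_k=\frac{(-1)^n(2k)_n}{(2k_2)_n},\qquad(-1)^{k-\eps}\frac{N_2\Ga(2k_1)\Ga(k-\nu_1\pm\nu_2)}{\pi\,\Ga(2k)},\qquad(-1)^{k-\eps}\frac{N_2}{N_1}.
\]
In the exceptional case put $\be_j^\pm=\sqrt{\sin\pi(k_j\pm\eps_j)}$ and $k=k_1+k_2$. The eigenfunction of $L_s$ for the label $k$ equals $\be_1^{q_1}\be_2^{q_2}|u|^{k_1}|1-u|^{k_2}$ on $I_{s,q}$, and its squared norm is
\[
h^s=\frac{\pi\,\Ga(1-2k)\sin\pi(k+s\eps)}{\Ga(1-2k_1)\Ga(1-2k_2)}.
\]
\end{prop}
\begin{proof}
In case (a), $\psi_{k-1/2}$ is $u^{k_1}(1-u)^{k_2}$ times a Jacobi polynomial of degree $n$. These functions are admissible and complete, and their norms are classical.

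In the other cases, \eqref{Green} and Stone's formula show that the spectrum below $\frac14$ is given by the zeros of $c(\nu)$ with $\nu>0$. By Proposition \ref{prop:c} these are $\nu=k-\hf$, $k\in\cK_+^0$, and in the exceptional case $\nu=\hf-k_1-k_2$. The last zero differs from the others, because $|\eps|<k_1+k_2<\hf$. The eigenvalues are simple, since an eigenfunction must be a multiple of $\psi_\nu$.

At a zero $\nu_0=k-\hf$ the function $\psi_{\nu_0}$ is real, and $\psi_{\nu_0}=r_k\tilde\psi_{\nu_0}$ for some $r_k$. The singular part of the resolvent kernel is $\psi_{\nu_0}(u)\psi_{\nu_0}(u')/(h_k(\nu^2-\nu_0^2))$. Comparison with \eqref{Green} gives $h_k=r_kc'(\nu_0)$.

In case (b), $r_k={}_2F_1(-n,2k_1-n-1;2k_2;1)$, which is evaluated by the Chu-Vandermonde formula. In cases (c) and (d), $r_k=r(\nu_0)$ if $2k\notin\Z$. To simplify this we use
\[
\cos\pi(\nu_0+\eps)=-(-1)^{k-\eps}\sin2\pi\nu_0,\qquad
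\sin\pi(\nu_0-\eps_1+\eps_2)=-(-1)^{k-\eps}\cos2\pi\eps_2,
\]
together with $\cos2\pi\nu_2+\cos2\pi\eps_2=2N_2^2$ and the reflection formula. This gives the stated values. They extend to $2k\in\Z$ by continuity in $\eps_2$. The formulas for $h_k$ follow.

In the exceptional case $\be_j^{\sgn y}|y|^{k_j}\in\cB_j$, and $\ell$ multiplies $|u|^{k_1}|1-u|^{k_2}$ by $k(1-k)$. So the given function is an eigenfunction. For $s=+$ its squared norm is a sum of three beta integrals. With $A_j=\pi(k_j+\eps_j)$ and $A'_j=\pi(k_j-\eps_j)$, this sum is $\Ga(2k_1)\Ga(2k_2)\Ga(1-2k)/\pi$ times
\[
\sin A_1\sin A_2\sin2\pi k+\sin A'_1\sin A_2\sin2\pi k_2+\sin A_1\sin A'_2\sin2\pi k_1.
\]
Two applications of $\sin a\sin(a+b+c)+\sin b\sin c=\sin(a+b)\sin(a+c)$ reduce this to $\sin2\pi k_1\sin2\pi k_2\sin(A_1+A_2)$. This gives $h^+$, and $h^-$ follows by duality.
\end{proof}

For $k\in\cK_s$ we write $\chi^s_k$ for the eigenfunction of Proposition \ref{prop:disc} divided by its norm.

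\subsection{The transform}
All functions $\chi^{s,q}_\rho$ and $\chi^s_k$ are in $L^1(I_s,\mu)$. So we can define bounded continuous functions $\R\to\C^Q$ by
\[
\bph^{s,q}_\rho=M_t\chi^{s,q}_\rho,\qquad\bph^s_k=M_t\chi^s_k.
\]
These are the kernels of the transform. They consist of continuous Hahn functions \eqref{cH}, as we now make explicit. We substitute for $u$ the argument of $P$ in the definitions of $\Phi_\al$, $\Psi_\be$ and $J^\pm_\nu$. Then the non-zero components $\ph_q$ of $\sqrt{2\pi}\,M_t\psi_\nu$ are
\begin{equation}\label{table}
\begin{aligned}
\ph_{++}&=\ph(\nu_1,\nu_2,\nu;x_1,x_2)&&\text{in (a), (c)},\\
\ph_{++}&=\textstyle\sum_{\al=\pm\nu_1}\kappa_1(\al)D(\nu,\al,\nu_2)\ph(\al,\nu_2,\nu;x_1,x_2)&&\text{in (d)},\\
\ph_{+-}&=\ph(\nu_2,\nu,\nu_1;x_2,-t)&&\text{in (b)},\\
\ph_{+-}&=c(\nu)\ph(-\nu,\nu_2,\nu_1;-t,x_2)+r(\nu)\ph(\nu,\nu_2,\nu_1;-t,x_2)&&\text{in (c), (d)},\\
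\ph_{-+}&=\ph(\nu,\nu_1,\nu_2;-t,x_1)&&\text{in (d)}.
\end{aligned}
\end{equation}
For the continuous spectrum take $\nu=i\rho$ and divide by $\sqrt{2\pi}\,c(i\rho)$. For $k\in\cK^0_+$ take $\nu=k-\hf$, omit the term with $c(\nu)$, replace $r(\nu)$ by $r_k$, and divide by $\sqrt{2\pi h_k}$. For the exceptional label $k=k_1+k_2$, the components of $\bph^+_k$ for $q=(+,+),(+,-),(-,+)$ are $\be_1^{q_1}\be_2^{q_2}/\sqrt{2\pi h^+}$ times
\[
\mathrm B(k_1-ix_1,k_2-ix_2),\qquad\mathrm B(k_2-ix_2,1-k+it),\qquad\mathrm B(k_1-ix_1,1-k+it).
\]
All other kernels follow from the two symmetries. Finally, let
\[
\mathcal M=\bigoplus_{s=\pm}\Big(L^2\big((0,\infty),\tfrac{d\rho}{2\pi};\C^{Q'}\big)\oplus\ell^2(\cK_s)\Big).
\]

\begin{thm}\label{thm:main}
Let $\pi_1,\pi_2$ be any two non-trivial irreducible unitary representations of $G$, and let $t\in\R$. The continuous Hahn transform, defined for $\mathbf f\in L^1\cap L^2$ by
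\[
(\mathcal G_t\mathbf f)^{s,q}(\rho)=\int_\R\bph^{s,q}_\rho(x)^*\mathbf f(x)\,dx,\qquad
(\mathcal G_t\mathbf f)^s(k)=\int_\R\bph^s_k(x)^*\mathbf f(x)\,dx,
\]
extends to a unitary operator from $L^2(\R;\C^Q)$ onto $\mathcal M$. Its inverse is
\[
(\mathcal G_t^{-1}h)(x)=\sum_{s=\pm}\Bigg(\frac1{2\pi}\sum_{q\in Q'}\int_0^\infty h^{s,q}(\rho)\bph^{s,q}_\rho(x)\,d\rho+\sum_{k\in\cK_s}h^s(k)\bph^s_k(x)\Bigg),
\]
with convergence in $L^2$. For $0<\phi<\pi$, the transform turns the closure of $(\La,\D_\phi)$ into multiplication by $\rho^2+\frac14$ and $k(1-k)$.
\end{thm}
\begin{proof}
Propositions \ref{prop:cont} and \ref{prop:disc} give a unitary operator $\mathcal G'$ from $\bigoplus_sL^2(I_s,\mu)$ onto $\mathcal M$ that diagonalizes $L$. By Theorem \ref{thm:sa}, $\mathcal G'M_t^{-1}$ is unitary and diagonalizes the closure of $\La$.

If $\mathbf f\in L^1\cap L^2$, then $g=M_t^{-1}\mathbf f$ is bounded. So the integrals $\int g\bar\chi\,d\mu$ converge absolutely, and they represent $\mathcal G'g$, as one sees by truncating $g$. By Fubini's theorem they equal $\int(M_t\chi)^*\mathbf f\,dx$. Hence $\mathcal G_t=\mathcal G'M_t^{-1}$. The inverse is the adjoint. For $h$ with compact support in $\rho$ and finite support in $k$, Fubini's theorem gives the stated formula, and such $h$ are dense.
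\end{proof}

By Remark \ref{rem:GKR}, the following is a special case.

\begin{cor}\label{cor:GKR}
For all $k_1,k_2>0$, $t\in\R$ and $0<\phi<\pi$, the difference operator of \cite{GKR} is essentially self-adjoint on the polynomials in $L^2(\R,w\,dx)$. Its spectrum consists of
\begin{itemize}
\item the continuous part $[\frac14,\infty)$, with multiplicity two;
\item simple eigenvalues $k(1-k)$ for $k=|k_1-k_2|-n>\hf$, $n\in\Z_{\ge0}$;
\item a double eigenvalue $k(1-k)$, $k=k_1+k_2$, if $k_1+k_2<\hf$.
\end{itemize}
On the continuous part the spectral matrix is diagonal. The kernel
\[
\ph(k_2-\hf,i\rho,k_1-\hf;-x,-t)/v(x)
\]
has the Plancherel measure
\[
\frac1{4\pi^2}\left|\frac{\Ga(k_1+k_2-\hf+i\rho)\Ga(k_2-k_1+\hf+i\rho)}{\Ga(2k_2)\Ga(2i\rho)}\right|^2d\rho,
\]
and $\ph(k_1-\hf,i\rho,k_2-\hf;x+t,-t)/v(x)$ has the same measure with $k_1$ and $k_2$ interchanged.
\end{cor}

\begin{rem}\label{rem:corr}
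For $k_2>k_1+\hf$ the transform in \cite[\S5.5]{GKR} has no discrete part. (We refer to the arXiv version of February 2003.) Corollary \ref{cor:GKR} shows that there are eigenvalues in this range. Here is a direct check, for $k_1>1$, that the inversion formula stated there fails.

The function $g(x)=e^{-x(2\phi-\pi)}|\Ga(k_2+ix)|^{-2}$ is real and lies in $L^2(\R,w\,dx)$. Its product with $w$ and with the kernel $\ph_\rho$ of \cite{GKR} is a constant times
\[
Z(x)=\F32{k_2-ix,\ k_2-k_1+\hf\pm i\rho}{2k_2,\ k_2-k_1+1+it}{1}.
\]
By \cite[\S5.2]{GKR}, $Z(x)=O(|x|^{k_1-k_2-\frac12})$ for $\rho>0$, so $Z$ is integrable. Using Euler's integral twice, we can write $Z$ as an absolutely convergent integral of $(1-z_1z_2)^{ix}$ over $0<z_1,z_2<1$. So $Z$ is the Fourier transform of an integrable function supported on a half-line. That function is continuous, hence zero at the origin, and thus $\int_\R Z\,dx=0$. So $g\neq0$ is orthogonal to all $\ph_\rho$ and their complex conjugates.
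\end{rem}

\section{Clebsch-Gordan coefficients and a bilinear summation formula}\label{sec:CG}
The signs $s=\pm$ have so far been treated separately. In this section we combine them to an intertwiner for the whole group, and we deduce a summation formula.

\subsection{The intertwiner}
For $\rho>0$ put
\[
\kappa_+(\rho)=\frac{\cos\pi(\eps+i\rho)}{|\cos\pi(\eps+i\rho)|},\qquad\kappa_-(\rho)=1.
\]
For $f\in\cH_1\otimes\cH_2$ and $s=\sgn y$ define, in the $L^2$-sense,
\begin{align*}
(Uf)^q(y;\rho)&=\kappa_s(\rho)\int_{I_s}f(yu,y(1-u))\overline{\chi^{s,q}_\rho(u)}\,d\mu(u),&&q\in Q',\\
(Uf)(y;k)&=\int_{I_s}f(yu,y(1-u))\chi^s_k(u)\,d\mu(u),&&k\in\cK_s.
\end{align*}
In the exceptional case the two labels $k_1+k_2$ together give one function on $\R\setminus\{0\}$.

\begin{thm}\label{thm:CG}
The operator $U$ is a unitary equivalence from $\pi_1\otimes\pi_2$ onto
\[
\int_{(0,\infty)}^\oplus\pi^{i\rho,\eps}\otimes\C^{Q'}\,\frac{d\rho}{2\pi}\ \oplus\bigoplus_{k\in\cK_+^0}\pi_k^+\ \oplus\bigoplus_{k\in\cK_-^0}\pi_k^-,
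\]
with the additional summand $\pi^{\frac12-k_1-k_2,\eps}$ in the exceptional case. The Mellin transform of $Uf$ at $(s,t)$ is the component $s$ of $\mathcal G_tR_tf$, multiplied by $\kappa_s(\rho)$ on the continuous spectrum. So the Clebsch-Gordan coefficients for the hyperbolic bases are $\overline{\kappa_s(\rho)}\,\bph^{s,q}_\rho$ and $\bph^s_k$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:cont} and \ref{prop:disc}, $U$ is unitary. It commutes with $G_0$, which acts only on the variable $y$. The statement on the Mellin transform follows from $R_t=M_tR_t'$.

The Casimir operator is essentially self-adjoint on the smooth vectors \cite{NS}, and a dense $G$-invariant subspace of smooth vectors is dense in the smooth topology \cite{Po}. So $\cH_1^\infty\otimes\cH_2^\infty$ is a core for $\Om$, and then so is $\cS_1\otimes\cS_2$. On the latter space $\Om$ agrees with $L$ acting in $u$, by the first part of the proof of Theorem \ref{thm:sa}. Hence the two self-adjoint operators coincide.

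The group $G$ is of type I, and all weights of the tensor product lie in $\eps+\Z$. The trivial representation does not occur, since $E$ has no kernel. We now use the classification. For $k\in\cK_s^0$ we have $sk\in\eps+\Z$. Then the only representation with Casimir value $k(1-k)$, weights in $\eps+\Z$ and $s\in Y$ is $\pi^s_k$. On this summand $U$ intertwines, because $\pi^s_k$ is irreducible under $G_0$. For the exceptional eigenvalue the only possible representation is $\pi^{\frac12-k_1-k_2,\eps}$, and for $\rho^2+\frac14$ it is $\pi^{i\rho,\eps}$. The multiplicities and the measure class are read off from $L_+$. It remains to show that on these summands the two half-lines are matched correctly.

Let $U'$ be some unitary intertwiner on the continuous part. Then $U'U^{-1}$ commutes with $G_0$ and with functions of $\rho$. So it is given by unitary $d\times d$ matrices $T_s(\rho)$ on the half-lines $sy>0$, and we may assume $T_-=1$. Let $f$ be smooth with compact support in a quadrant $q'\in Q'$. For small $y$, only the end of $I_{s,q'}$ contributes to $Uf$. Substituting $u=y_1/y$ gives, as $y\to0$,
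\begin{equation}\label{asy}
(Uf)^q(y;\rho)=\delta_{qq'}\kappa_s(\rho)A\,|y|^{\frac12+i\rho}+A'_{s,q}|y|^{\frac12-i\rho}+O(|y|^{\frac32}),
\end{equation}
where $A=\int_0^\infty f(q'_1\tau,q'_2\tau)\tau^{-\frac32-i\rho}d\tau$. This expansion may be differentiated, and we can choose $f$ with $A\neq0$ for almost all $\rho$.

Since $f$ is a smooth vector, $U'f$ lies in the domain of $H$ for almost all $\rho$. By Green's formula its leading terms then belong to the space $\cB$ of $\pi^{i\rho,\eps}$. So the coefficient of $|y|^{\frac12+i\rho}$ for $y>0$ is $\kappa(i\rho)=\kappa_+(\rho)$ times that for $y<0$. By \eqref{asy} this says that $T_+(\rho)$ fixes the basis vector $q'$. Hence $T_+=1$ and $U=U'$.

For the exceptional summand let $k=k_1+k_2$. The leading term is now $A''|y|^{1-k}/\sqrt{h^s}$, with $A''$ independent of $s$. The ratio for the two signs is $\sqrt{\sin\pi(k-\eps)/\sin\pi(k+\eps)}$. This equals $\kappa(\hf-k)$ for $\pi^{\frac12-k,\eps}$, so the same argument applies.
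\end{proof}

\subsection{A bilinear summation formula}
Fix $q\in Q'$, and let $e_{m,\rho}$ denote the basis vectors of $\pi^{i\rho,\eps}$. For weights $m_1,m_2$ of $\pi_1,\pi_2$, with $m=m_1+m_2$, put
\begin{align*}
A_{m_1,m_2}(z)&=\int_0^\infty e_{m_1}(q_1\tau)e_{m_2}(q_2\tau)\,\tau^{-z-1}d\tau,\\
S_{m_1,m_2}(\rho)&=(-1)^{m-\eps}\frac{\Ga(\hf+m-i\rho)\,|\Ga(\hf-m+i\rho)|}{2^{\frac12+i\rho}\,\Ga(-2i\rho)}\,A_{m_1,m_2}(\hf+i\rho).
\end{align*}
The integral is continued meromorphically in $z$. Its poles lie at sums of an exponent of $\cB_1$, an exponent of $\cB_2$ and a non-negative integer. Such a sum is real or has real part larger than $\hf$, so $S_{m_1,m_2}$ is continuous for $\rho>0$.

\begin{thm}\label{thm:sum}
For $\rho>0$, $m\in\eps+\Z$, $0<\phi<\pi$ and $x,t\in\R$,
\[
\sum_{m_1+m_2=m}\overline{S_{m_1,m_2}(\rho)}\;\hat e^{\,\phi}_{m_1}(x+t)\otimes\hat e^{\,\phi}_{m_2}(-x)
=\sum_{s=\pm}\overline{\kappa_s(\rho)}\;\big(\hat e^{\,\phi}_{m,\rho}\big)_s(t)\;\bph^{s,q}_\rho(x).
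\]
The series converges absolutely, and locally uniformly in $(\rho,x,t)$.
\end{thm}
\begin{proof}
Let $f=e_{m_1}\otimes e_{m_2}$. By Theorem \ref{thm:CG}, $(Uf)^q(\cdot\,;\rho)=S'e_{m,\rho}$ for almost all $\rho$, with a scalar $S'$. We first show that $S'=S_{m_1,m_2}(\rho)$. For small $\Re z>0$, Fubini's theorem gives
\[
S'\int_0^\infty e_{m,\rho}(-y)y^{-z-1}dy=\int_{I_-}g_z\,\overline{\chi^{-,q}_\rho}\,d\mu,\qquad
g_z(u)=\int_0^\infty f(-\tau u,-\tau(1-u))\tau^{-z-1}d\tau.
\]
The function $f$ is a finite sum of products $b(y_1)\tilde b(y_2)$ times Schwartz functions. So integration by parts in $\tau$ continues $g_z$ meromorphically, with possible poles at the points described above. Away from these, $g_z$ is bounded near $u=0$ and $u=1$, and $|u|^{-z}g_z(u)$ is a smooth function of $1/u$ at each infinite end. Its value at the end of $I_{-,q}$ is $A_{m_1,m_2}(z)$. Hence the right hand side has the singular part $A_{m_1,m_2}(\hf+i\rho)/(\hf+i\rho-z)$ at $z=\hf+i\rho$. The singular part of the left hand side follows from \eqref{W0}. Comparing them gives $S'=S_{m_1,m_2}(\rho)$.

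Next we estimate the terms, by the usual transfer matrix argument. For large $|m|$ the transfer matrix of \eqref{MP} has two complex conjugate eigenvalues, which tend to distinct limits and have modulus $\sqrt{a_{m-1}/a_m}$. Its diagonalizing matrices converge, and consecutive ones differ by $O(m^{-2})$. Hence $\hat e^{\,\phi}_m(x)=O(|m|^{-1/2})$, locally uniformly in $x$.

Now fix $m$, put $n=\hf(m_1-m_2)$, and let $v_n=(-1)^{m_1-\eps_1}S_{m_1,m_2}(\rho)$. Let $\al_n$ be the product of $a_{m_1}$ for $\pi_1$ and $a_{m_2-1}$ for $\pi_2$. Then
\[
\al_n=(n+\hf)^2-\tfrac14m^2-\hf(\nu_1^2+\nu_2^2)+O(1/n),
\]
so that $\om_1+\om_2-2m_1m_2=\al_n+\al_{n-1}+O(1/n)$. With $\la=\rho^2+\frac14$, the second form of \eqref{Cas} gives
\[
\al_n(v_{n+1}-v_n)-\al_{n-1}(v_n-v_{n-1})=-\big(\la+O(1/n)\big)v_n .
\]
The vector with entries $v_n$ and $\al_{n-1}(v_n-v_{n-1})/n$ is therefore multiplied in each step by
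\[
1+\frac1n\begin{pmatrix}0&1\\-\la&-1\end{pmatrix}+O(n^{-2}).
\]
The displayed matrix has the distinct eigenvalues $-\hf\pm i\rho$. So $v_n=O(n^{-1/2})$ as $n\to\infty$, locally uniformly in $\rho>0$, and the case $n\to-\infty$ is symmetric. The terms of the series are thus $O(|n|^{-3/2})$, and both sides of the formula are continuous in $(\rho,x,t)$.

Finally, let $h\in C_c(0,\infty)$. Let $\Xi$ be the preimage under $U$ of the vector with $q$-component $h(\rho)e^\phi_{m,\rho}$ and all other components zero. We compute the double Mellin transform of $\Xi$ at $(x+t,-x)$ in two ways. Since $U$ commutes with $e^{-iy\cot\phi}$, we have
\[
\Xi=\sum_{m_1+m_2=m}\Big(\int h\,\overline{S_{m_1,m_2}}\,\frac{d\rho}{2\pi}\Big)e^\phi_{m_1}\otimes e^\phi_{m_2}.
\]
This gives the integral of the left hand side against $h\,d\rho/2\pi$. On the other hand,
\[
\Xi(yu,y(1-u))=\int h(\rho)\,\overline{\kappa_s(\rho)}\,e^\phi_{m,\rho}(y)\chi^{s,q}_\rho(u)\,\frac{d\rho}{2\pi},\qquad s=\sgn y.
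\]
This gives the integral of the right hand side against the same measure. The two integrals agree for almost all $(x,t)$. Since $h$ is arbitrary, the theorem follows by continuity.
\end{proof}

\begin{rem}
For $\pi^+_{k_1}\otimes\pi^-_{k_2}$ the recurrence for $S_{m_1,m_2}$ is that of the continuous dual Hahn polynomials. Theorem \ref{thm:sum} is then a bilinear generating function for Meixner-Pollaczek polynomials, of the type of \cite[Thm.~3.1]{GKR}. If both representations are in the continuous series, the sum is bilateral and all its factors are non-polynomial. The coefficients $S_{m_1,m_2}$ are the Clebsch-Gordan coefficients for the elliptic bases, cf.\ the vector-valued bases in \cite{N1}.
\end{rem}

\end{document}
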